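\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Map}{{\rm Map}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\Wdim}{{\rm Wdim}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\rM}{{\rm M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bR}{{\mathbb R}}

\begin{document}

\title[Conditional sofic mean dimension without quasi-tilings]{Conditional sofic mean dimension of amenable group actions without quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B02, 54F45.}
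\keywords{amenable group, sofic approximation, conditional mean dimension, random order}

\begin{abstract}
We give a short proof of Liang's theorem that conditional sofic mean dimension equals conditional mean dimension for every factor map between actions of a countably infinite amenable group. The quasi-tiling arguments of the original proof are replaced by one partition, obtained from a single F{\o}lner set and a random order. Only the basic properties of covering dimension are assumed.

The same argument applies to relative mean dimension and to conditional metric mean dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hurewicz showed that a continuous map between compact metrizable spaces lowers dimension by no more than the largest dimension of its fibers \cite[Theorem VI 7]{HW41}. In topological dynamics the role of dimension is played by the mean dimension of Gromov \cite{G99} and Lindenstrauss--Weiss \cite{LW00}, and for this invariant the literal analogue of Hurewicz's theorem is false \cite{T22}.

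A substitute was found by Liang \cite{L22}. Let a countable group $\Gamma$ act continuously on nonempty compact metrizable spaces $X$ and $Y$, and let $\pi\colon X\to Y$ be a {\it factor map}, that is, a continuous equivariant surjection. For amenable $\Gamma$, Liang defined the conditional mean dimension $\mdim(X|Y)$ and proved that $\mdim(X)\leq \mdim(Y)+\mdim(X|Y)$. Building on Li's sofic mean dimension \cite{Li13}, Liang later defined a version $\mdim_\Sigma(X|Y)$ for any group with a sofic approximation $\Sigma$, and proved in \cite[Theorem 4.7]{L24} that
$$\mdim_\Sigma(X|Y)=\mdim(X|Y)$$
whenever $\Gamma$ is infinite and amenable. The case where $Y$ is a point is \cite[Theorem 3.1]{Li13}. The purpose of this paper is to give a simpler proof of Liang's equality in full generality (Theorem \ref{main}).

The two sides differ in two respects. The left side is computed on approximate orbits and on $\theta$-neighborhoods of fibers, while the right side is computed on true orbits and true fibers. The proof in \cite{L24}, which is the only one we know of, deals with these differences separately through an intermediate invariant \cite[Proposition 3.4, Lemmas 4.8 and 4.9]{L24}. It draws on the quasi-tiling theory of Ornstein and Weiss \cite{OW87} in three ways. The convergence lemma for non-monotone subadditive functions defines the intermediate invariant, a quasi-tiling of F{\o}lner sets compares it with $\mdim(X|Y)$, and the Rokhlin lemma of Kerr and Li \cite[Lemma 4.6]{KL13} compares it with $\mdim_\Sigma(X|Y)$.

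We need neither the intermediate invariant nor these three results. The point is that the tiles do not have to be prescribed F{\o}lner sets, or even to be almost invariant individually. It is enough that their shapes lie in one finite set and that their boundaries are small in total. Such a partition is obtained in one step: order the sofic model at random, and send each point to the first center whose translate of a fixed F{\o}lner set covers it (Lemma \ref{partition}). This leaves no remainder to be treated separately. Since only finitely many shapes occur, compactness gives one $\theta$ for all of them, and both differences are removed at once. We also prove in a few lines that the limit defining $\mdim(X|Y)$ exists (Lemma \ref{subadditive}), so that quasi-tilings do not enter through the definition either.

Several ingredients are borrowed. Selecting the first element of a set in a random order is Broder's min-wise sampling \cite{B97}. Elek and Tim\'ar use it to partition uniformly Borel amenable graphs \cite[Lemma 2.2]{ET24}, and Lemma \ref{partition} is their argument carried out on a sofic approximation. For the structure of sofic approximations of amenable groups see also \cite{ES11}. Spreading the tiles out in an infinite group, and recording the defective coordinates of an approximate orbit by a sparse vector, are devices of Li \cite[Section 3]{Li13} which are also used in \cite{L24}. In Lemma \ref{subadditive}, the use of random translates is in the spirit of \cite{Lin01}. An estimate similar to \eqref{linear}, and a similar absorption of the uncovered part, appear in the work of Qu, Liang and Zhang \cite[Corollary 3.3, Section 4.2]{QLZ26}, where they rest on quasi-tilings. Our contribution is to combine these ideas into a direct proof.

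Sections 2 and 3 contain the whole proof. In Section 4 we apply it to two related invariants. In particular, we prove \cite[Theorem 4.13]{L24}, whose proof is omitted there. Our estimates also answer \cite[Question 7.1]{L24} for infinite amenable groups, as explained in Section 5.

\section{Preliminaries}

In this section we fix notation and prove two combinatorial lemmas. From now on $\Gamma$ is a countably infinite amenable group with identity $e_\Gamma$, and $\cF(\Gamma)$ is the set of its nonempty finite subsets.

\subsection{Amenable groups}
For finite sets $K,A\subseteq\Gamma$ put
$$b_K(A)=|\{(t,s)\in K\times A: ts\notin A\}|=\frac12\sum_{t\in K}|tA\triangle A|.$$
We call $A\in\cF(\Gamma)$ {\it $(K,\eta)$-invariant} if $b_K(A)\leq\eta|A|$. Amenability means that such sets exist for all $K\in\cF(\Gamma)$ and $\eta>0$. The symbols $\lim_A$, $\limsup_A$ and $\liminf_A$ refer to $(K,\eta)$-invariant sets $A$ as $K$ increases to $\Gamma$ and $\eta$ decreases to $0$. These are the usual limits along more and more left invariant sets, because $|KA\setminus A|\leq b_K(A)\leq|K||KA\setminus A|$.

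We say that a function $w$ from the finite subsets of $\Gamma$ to $[0,\infty)$ is {\it admissible} if $w(\emptyset)=0$ and
$$w(As)=w(A)\leq w(A\cup A')\leq w(A)+w(A')$$
for all finite $A,A'\subseteq\Gamma$ and $s\in\Gamma$. Part (ii) below is the classical Ornstein--Weiss lemma \cite[Theorem 6.1]{LW00}.

\begin{lemma}\label{subadditive}
Let $w$ be admissible and $m=\limsup_A w(A)/|A|$.
\begin{itemize}
\item[(i)] For every $\beta>0$ there are $K\in\cF(\Gamma)$ and $C>0$ such that every finite $A\subseteq\Gamma$ satisfies
\begin{equation}\label{linear}
w(A)\leq(m+\beta)|A|+Cb_K(A).
\end{equation}
\item[(ii)] $\lim_A w(A)/|A|=m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $w(A)\leq w(\{e_\Gamma\})|A|$, the number $m$ is finite. Choose $K$ and $\eta$ such that $w(A)\leq(m+\beta)|A|$ for all $(K,\eta)$-invariant $A$. Every other finite set has $|A|\leq b_K(A)/\eta$, so any $C>w(\{e_\Gamma\})/\eta$ works.

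(ii) Take $\beta,K,C$ as in (i), and let $0<p<1$ and $A,B\in\cF(\Gamma)$. Form a random set $D$ by keeping each element of $B^{-1}A$ independently with probability $p/|B|$, and put $R=A\setminus BD$. Each point of $A$ lies in $R$ with probability $(1-p/|B|)^{|B|}\leq e^{-p}$. From $tR\triangle R\subseteq(tA\triangle A)\cup(tB\triangle B)D$ we get $b_K(R)\leq b_K(A)+|D|b_K(B)$. Applying \eqref{linear} to $R$ gives
\begin{align*}
w(A)&\leq|D|w(B)+w(R)\\
&\leq|D|\big(w(B)+Cb_K(B)\big)+(m+\beta)|R|+Cb_K(A).
\end{align*}
Take expectations, divide by $|A|$, and pass to $\limsup_A$. As $|B^{-1}A|/|A|\to1$ and $b_K(A)/|A|\to0$, we obtain
$$m\leq p\,\frac{w(B)+Cb_K(B)}{|B|}+(m+\beta)e^{-p}.$$
Passing to $\liminf_B$ and then letting $\beta\to0$ yields
$$\frac{1-e^{-p}}{p}\,m\leq\liminf_B\frac{w(B)}{|B|}.$$
Now let $p\to0$.
\end{proof}

\subsection{Sofic approximations}
Write $[d]=\{1,\dots,d\}$. We fix a {\it sofic approximation} $\Sigma=\{\sigma_i\colon\Gamma\to\Sym(d_i)\}_{i\geq1}$. This means that $d_i\to\infty$ and that, for all $s,s',t\in\Gamma$ with $s\neq s'$, the proportion of $u\in[d_i]$ satisfying
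\begin{equation}\label{sofic}
\sigma_{i,s}(u)\neq\sigma_{i,s'}(u)\quad\text{and}\quad\sigma_{i,t}\sigma_{i,s}(u)=\sigma_{i,ts}(u)
\end{equation}
tends to $1$. A statement holds for {\it good enough} $\sigma\colon\Gamma\to\Sym(d)$ if it holds for $(\sigma,d)=(\sigma_i,d_i)$ whenever $i$ is sufficiently large. The inverse of the permutation $\sigma_s$ is denoted by $\sigma_s^{-1}$.

In the next lemma, $c(v)$ is the center of the tile containing $v$, and $a(v)$ is the position of $v$ in that tile.

\begin{lemma}\label{partition}
Let $K\in\cF(\Gamma)$ and $\eta>0$. There is $B\in\cF(\Gamma)$ such that every good enough $\sigma\colon\Gamma\to\Sym(d)$ admits maps $a\colon[d]\to B$ and $c\colon[d]\to[d]$ with the following properties:
\begin{itemize}
\item[(i)] $v=\sigma_{a(v)}(c(v))$ for all $v\in[d]$, so that $v\mapsto(a(v),c(v))$ is injective;
\item[(ii)] for all but at most $\eta d$ pairs $(t,v)\in K\times[d]$,
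\begin{equation}\label{equivariant}
a(\sigma_t(v))=ta(v)\quad\text{and}\quad c(\sigma_t(v))=c(v);
\end{equation}
\item[(iii)] the possibly empty sets $A_u=\{a(v):c(v)=u\}\subseteq B$, $u\in[d]$, satisfy $\sum_u|A_u|=d$ and $\sum_u b_K(A_u)\leq\eta d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be any $(K,\eta/3)$-invariant set. Give $[d]$ a uniformly random linear order, put
$$c(v)=\min\{\sigma_s^{-1}(v):s\in B\},$$
and let $a(v)$ be an element $s\in B$ attaining this minimum. Then (i) holds.

Call $(t,v)\in K\times[d]$ {\it regular} if $s\mapsto\sigma_s^{-1}(v)$ is injective on $B\cup t^{-1}B$ and $\sigma_{ts}^{-1}(\sigma_t(v))=\sigma_s^{-1}(v)$ for all $s\in t^{-1}B$. Under the substitution $v=\sigma_s(u)$, each of these finitely many requirements becomes one of the conditions \eqref{sofic}. Hence, for good enough $\sigma$, at most $\eta d/3$ pairs are not regular.

For a regular pair, the element $s_0\in B\cup t^{-1}B$ minimizing $\sigma_s^{-1}(v)$ is unique and uniformly distributed. Moreover, $a(v)$ minimizes this function over $B$, and $t^{-1}a(\sigma_t(v))$ minimizes it over $t^{-1}B$, the minimal values being $c(v)$ and $c(\sigma_t(v))$. So \eqref{equivariant} holds whenever $s_0\in B\cap t^{-1}B$, and it fails with probability at most $|tB\triangle B|/|B|$. The expected number of regular pairs violating \eqref{equivariant} is thus at most $2d\,b_K(B)/|B|\leq2\eta d/3$. Therefore (ii) holds for some order.

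By (i), the map $v\mapsto(a(v),c(v))$ is a bijection from $[d]$ onto $\{(s,u):s\in A_u\}$. Thus $\sum_u|A_u|=d$, and $\sum_u b_K(A_u)$ counts the pairs $(t,v)$ with $ta(v)\notin A_{c(v)}$. All these pairs violate \eqref{equivariant}, which gives (iii).
\end{proof}

\section{Conditional sofic mean dimension}

In this section we recall the two invariants, in the form given in \cite[Definitions 3.2 and 4.2]{L24}, and prove that they agree. Fix a factor map $\pi\colon X\to Y$ and compatible metrics $\rho_X$ and $\rho_Y$.

We use two standard facts about covering dimension \cite[Chapter III]{HW41}. First, $\dim(P\times Q)\leq\dim P+\dim Q$ for nonempty compact metrizable spaces. Second, a compact subset of a Euclidean space contained in finitely many linear subspaces of dimension at most $k$ has dimension at most $k$.

For finite $A\subseteq\Gamma$ put $\rho_{X,A}(x,x')=\max_{s\in A}\rho_X(sx,sx')$, with $\rho_{X,\emptyset}=0$.

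\begin{definition}\label{amenable def}
For $\varepsilon>0$, let $w_\varepsilon(A)$ be the least dimension of a compact metrizable space $P$ admitting a continuous map $f\colon X\to P$ such that
\begin{equation}\label{embedding}
f(x)=f(x'),\quad \pi(x)=\pi(x')\quad\Longrightarrow\quad\rho_{X,A}(x,x')<\varepsilon.
\end{equation}
Put $\mdim_\varepsilon(\rho_X|Y)=\lim_A w_\varepsilon(A)/|A|$. The {\it conditional mean dimension} is
$$\mdim(X|Y)=\sup_{\varepsilon>0}\mdim_\varepsilon(\rho_X|Y).$$
\end{definition}

The limit exists by Lemma \ref{subadditive}, because $w_\varepsilon$ is admissible. Indeed, monotonicity is clear, subadditivity follows by taking products of maps, and if $f$ satisfies \eqref{embedding} for $A$ then $x\mapsto f(sx)$ satisfies it for $As$. For finiteness, cover $X$ by open balls of radius $\varepsilon/2$ with centers $x_1,\dots,x_n$ and put
\begin{equation}\label{g}
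g(x)=\big(1,\rho_X(x,x_1),\dots,\rho_X(x,x_n)\big)\in\bR^{n+1}.
\end{equation}
Then $g(x)=g(x')$ implies $\rho_X(x,x')<\varepsilon$, so $w_\varepsilon(\{e_\Gamma\})<\infty$. The constant coordinate of $g$ will be convenient in Lemma \ref{upper}.

\begin{definition}\label{sofic def}
For $F\in\cF(\Gamma)$, $\delta>0$ and $\sigma\colon\Gamma\to\Sym(d)$, let $\Map(\rho_X,F,\delta,\sigma)$ be the compact set of all $\varphi\in X^{[d]}$ such that
$$\sum_{v\in[d]}\rho_X\big(s\varphi(v),\varphi(\sigma_s(v))\big)^2\leq\delta^2d\quad\text{for every }s\in F.$$
Denote by $\rho_{X,\infty}$ and $\rho_{Y,\infty}$ the maximum metrics on $X^{[d]}$ and $Y^{[d]}$. Let $\cK\subseteq X^{[d]}$ and $\theta\geq0$. A continuous map $\Phi$ from $\cK$ to a compact metrizable space $P$ is an {\it $(\varepsilon,\theta)$-embedding} if
$$\Phi(\varphi)=\Phi(\varphi'),\quad\rho_{Y,\infty}(\pi\circ\varphi,\pi\circ\varphi')\leq\theta\quad\Longrightarrow\quad\rho_{X,\infty}(\varphi,\varphi')<\varepsilon.$$
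Write $\Wdim_\varepsilon(\cK,\theta)$ for the least possible value of $\dim P$, and put
\begin{equation}\label{sofic formula}
\mdim_\Sigma^\varepsilon(\rho_X|\rho_Y)=\inf_{\theta>0}\inf_{F,\delta}\limsup_{i\to\infty}\frac{\Wdim_\varepsilon(\Map(\rho_X,F,\delta,\sigma_i),\theta)}{d_i}.
\end{equation}
The {\it conditional sofic mean dimension} is
$$\mdim_\Sigma(X|Y)=\sup_{\varepsilon>0}\mdim_\Sigma^\varepsilon(\rho_X|\rho_Y).$$
Setting $\theta=0$ in \eqref{sofic formula}, instead of taking the infimum over $\theta>0$, defines $\mdim_\Sigma^\varepsilon(\rho_X|Y)$.
\end{definition}

The proof of Lemma \ref{lower} shows that $\Map(\rho_X,F,\delta,\sigma)$ is nonempty for good enough $\sigma$, so no convention for the empty set is needed.

\begin{theorem}\label{main}
Let $\pi\colon X\to Y$ be a factor map between actions of a countably infinite amenable group, and let $\Sigma$ be any sofic approximation of the group. Then for every $\varepsilon>0$,
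$$\mdim_\varepsilon(\rho_X|Y)\leq\mdim_\Sigma^\varepsilon(\rho_X|Y)\leq\mdim_\Sigma^\varepsilon(\rho_X|\rho_Y)\leq\mdim_{\varepsilon/3}(\rho_X|Y).$$
In particular, $\mdim_\Sigma(X|Y)=\mdim(X|Y)$.
\end{theorem}

The middle inequality holds because every $(\varepsilon,\theta)$-embedding is an $(\varepsilon,0)$-embedding. The outer ones are Lemmas \ref{lower} and \ref{upper}. Taking suprema over $\varepsilon$ then gives the equality, whether or not its two sides are finite.

\begin{lemma}\label{lower}
For every $\varepsilon>0$ we have $\mdim_\Sigma^\varepsilon(\rho_X|Y)\geq\mdim_\varepsilon(\rho_X|Y)$.
\end{lemma}

\begin{proof}
Write $m=\mdim_\varepsilon(\rho_X|Y)$, and fix $F\in\cF(\Gamma)$ and $\delta,\beta>0$. Choose a finite $K\supseteq F$ and $\eta>0$ such that $\eta\,\diam(X,\rho_X)^2\leq\delta^2$ and $w_\varepsilon(A)\geq(m-\beta)|A|$ for all $(K,\eta)$-invariant $A$. For good enough $\sigma$, take $B,a,c$ from Lemma \ref{partition}.

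As $\Gamma$ is infinite, there are $r_1,\dots,r_d\in\Gamma$ with $Br_1,\dots,Br_d$ pairwise disjoint. The map
$$\gamma\colon[d]\to\Gamma,\qquad\gamma(v)=a(v)r_{c(v)},$$
is then injective, and $\gamma(\sigma_t(v))=t\gamma(v)$ for all but at most $\eta d$ pairs $(t,v)\in K\times[d]$. It follows that the $d$-element set $A=\gamma([d])$ is $(K,\eta)$-invariant. It also follows that the formula $\varphi_x(v)=\gamma(v)x$ defines a continuous map $x\mapsto\varphi_x$ from $X$ to $\Map(\rho_X,F,\delta,\sigma)$.

Now $\rho_{X,\infty}(\varphi_x,\varphi_{x'})=\rho_{X,A}(x,x')$, and $\pi\circ\varphi_x$ depends only on $\pi(x)$. So for every $(\varepsilon,0)$-embedding $\Phi$ of $\Map(\rho_X,F,\delta,\sigma)$, the map $x\mapsto\Phi(\varphi_x)$ satisfies \eqref{embedding}. Hence
$$\Wdim_\varepsilon(\Map(\rho_X,F,\delta,\sigma),0)\geq w_\varepsilon(A)\geq(m-\beta)d.$$
Since $F$, $\delta$ and $\beta$ are arbitrary, the lemma follows.
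\end{proof}

\begin{lemma}\label{upper}
For every $\varepsilon>0$ we have $\mdim_\Sigma^{3\varepsilon}(\rho_X|\rho_Y)\leq\mdim_\varepsilon(\rho_X|Y)$.
\end{lemma}

\begin{proof}
Write $m=\mdim_\varepsilon(\rho_X|Y)$ and fix $\beta>0$. Take $K$ and $C$ satisfying \eqref{linear} for $w_\varepsilon$, and let $B$ be given by Lemma \ref{partition} for $K$ and $\eta=\beta/C$.

For each $A\subseteq B$ choose $f_A\colon X\to P_A$ satisfying \eqref{embedding} with $\dim P_A=w_\varepsilon(A)$. The pairs $(x,x')$ with $f_A(x)=f_A(x')$ and $\rho_{X,A}(x,x')\geq\varepsilon$ form a compact set on which $\rho_Y(\pi(x),\pi(x'))$ is positive. Since $B$ has finitely many subsets, there is $\theta>0$ such that for all $A\subseteq B$,
\begin{equation}\label{theta}
f_A(x)=f_A(x'),\quad\rho_Y(\pi(x),\pi(x'))\leq\theta\quad\Longrightarrow\quad\rho_{X,A}(x,x')<\varepsilon.
\end{equation}
Let $g\colon X\to\bR^{n+1}$ be as in \eqref{g}, and choose $\delta>0$ with $(n+1)|B|\delta^2\leq\beta\varepsilon^2$.

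Now let $\sigma$ be good enough, take $a$, $c$ and the sets $A_u$ from Lemma \ref{partition}, and put $\cK=\Map(\rho_X,B,\delta,\sigma)$. Summing \eqref{linear} over the sets $A_u$ gives
\begin{equation}\label{total}
\sum_{u\in[d]}w_\varepsilon(A_u)\leq(m+\beta)d+C\eta d=(m+2\beta)d.
\end{equation}
For $\varphi\in\cK$ and $v\in[d]$ put
$$\lambda_v(\varphi)=\max\big\{\rho_X\big(a(v)\varphi(c(v)),\varphi(v)\big)-\varepsilon,\,0\big\}.$$
By Lemma \ref{partition}(i), distinct $v$ give distinct terms $(s,u)=(a(v),c(v))$ of the double sum below, and so
\begin{equation}\label{sparse}
\varepsilon^2\,|\{v:\lambda_v(\varphi)>0\}|\leq\sum_{s\in B}\sum_{u\in[d]}\rho_X\big(s\varphi(u),\varphi(\sigma_s(u))\big)^2\leq|B|\delta^2d.
\end{equation}
Thus every value of the continuous map
$$h\colon\cK\to\bR^{(n+1)d},\qquad h(\varphi)=\big(\lambda_v(\varphi)\,g(\varphi(v))\big)_{v\in[d]},$$
has at most $\beta d$ nonzero coordinates, whence $\dim h(\cK)\leq\beta d$. Define
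$$\Phi\colon\cK\to h(\cK)\times\prod_{u\in[d]}P_{A_u},\qquad\Phi(\varphi)=\Big(h(\varphi),\big(f_{A_u}(\varphi(u))\big)_{u\in[d]}\Big).$$

\medskip
{\bf Claim.} $\Phi$ is a $(3\varepsilon,\theta)$-embedding.
\medskip

Together with \eqref{total}, this gives $\Wdim_{3\varepsilon}(\cK,\theta)\leq(m+3\beta)d$. Since $B$, $\theta$ and $\delta$ were chosen before $\sigma$, we get $\mdim_\Sigma^{3\varepsilon}(\rho_X|\rho_Y)\leq m+3\beta$, and the lemma follows on letting $\beta\to0$.

\medskip
{\it Proof of Claim.} Let $\Phi(\varphi)=\Phi(\varphi')$ and $\rho_{Y,\infty}(\pi\circ\varphi,\pi\circ\varphi')\leq\theta$, and fix $v\in[d]$. As the first coordinate of $g$ is $1$, we have $\lambda_v(\varphi)=\lambda_v(\varphi')$.

\smallskip
{\bf Case 1.} $\lambda_v(\varphi)>0$. Then $g(\varphi(v))=g(\varphi'(v))$, so $\rho_X(\varphi(v),\varphi'(v))<\varepsilon$.

\smallskip
{\bf Case 2.} $\lambda_v(\varphi)=0$. Put $u=c(v)$ and $s=a(v)\in A_u$. Then $\varphi(v)$ is within $\varepsilon$ of $s\varphi(u)$, and $\varphi'(v)$ is within $\varepsilon$ of $s\varphi'(u)$. By \eqref{theta} applied to $A_u$, we have $\rho_X(s\varphi(u),s\varphi'(u))<\varepsilon$. Hence $\rho_X(\varphi(v),\varphi'(v))<3\varepsilon$.
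\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
We used that $\Gamma$ is infinite only to find $r_1,\dots,r_d$. For finite groups the equality can fail even when $Y$ is a point; see \cite{JQ23}.
\end{remark}

\section{Relative and metric mean dimensions}

In this section we apply the two constructions of Section 3 to other admissible functions. Nothing here is needed for Theorem \ref{main}.

For a compact metrizable space $Z$ with a continuous pseudometric $\rho$, let $\Wdim_\varepsilon(Z,\rho)$ be the least dimension of a compact metrizable space receiving a continuous map from $Z$ whose fibers have $\rho$-diameter less than $\varepsilon$. Put
$$w'_\varepsilon(A)=\sup_{y\in Y}\Wdim_\varepsilon(\pi^{-1}(y),\rho_{X,A}).$$
Since $\Gamma$ permutes the fibers of $\pi$, this function is admissible for the same reasons as $w_\varepsilon$. Tsukamoto's {\it relative mean dimension} \cite{T22} is $\mdim(\pi)=\sup_\varepsilon\lim_A w'_\varepsilon(A)/|A|$. For $\cK\subseteq X^{[d]}$ and $\psi\in Y^{[d]}$ write $\cK_\psi=\{\varphi\in\cK:\pi\circ\varphi=\psi\}$. The sofic version $\mdim_\Sigma(\pi)$ is obtained by using $\sup_\psi\Wdim_\varepsilon(\cK_\psi,\rho_{X,\infty})$ in place of $\Wdim_\varepsilon(\cK,\theta)$ in Definition \ref{sofic def}; see \cite[Definition 4.11]{L24}.

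\begin{proposition}
We have $\mdim_\Sigma(\pi)=\mdim(\pi)$.
\end{proposition}

\begin{proof}
Make the choices in Lemmas \ref{lower} and \ref{upper} for $w'_\varepsilon$ and $m=\lim_A w'_\varepsilon(A)/|A|$. In Lemma \ref{lower}, the map $x\mapsto\varphi_x$ sends each $(\pi^{-1}(y),\rho_{X,A})$ isometrically into some $\cK_\psi$, where $\cK=\Map(\rho_X,F,\delta,\sigma)$. Hence
$$\sup_\psi\Wdim_\varepsilon(\cK_\psi,\rho_{X,\infty})\geq w'_\varepsilon(A)\geq(m-\beta)d.$$
In Lemma \ref{upper}, fix $\psi$ and define $\Phi$ on $\cK_\psi$, using in place of $f_{A_u}$ a map on $\pi^{-1}(\psi(u))$ which realizes $\Wdim_\varepsilon(\pi^{-1}(\psi(u)),\rho_{X,A_u})$. The defining property of this map replaces \eqref{theta} in Case 2, and the rest is unchanged. Thus $\Wdim_{3\varepsilon}(\cK_\psi,\rho_{X,\infty})\leq(m+3\beta)d$ for every $\psi$. Let $\beta\to0$ and take suprema over $\varepsilon$.
\end{proof}

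For the metric invariant we allow $\rho_X$ to be any continuous pseudometric, while $\rho_Y$ remains a compatible metric. Let $N_\varepsilon(A)$ be the largest size of a subset of a fiber of $\pi$ whose points are pairwise at $\rho_{X,A}$-distance at least $\varepsilon$. Let $N_\varepsilon(\cK,\theta)$ be the largest size of a set $\cE\subseteq\cK$ such that
$$\rho_{X,\infty}(\varphi,\varphi')\geq\varepsilon\quad\text{and}\quad\rho_{Y,\infty}(\pi\circ\varphi,\pi\circ\varphi')\leq\theta$$
for all distinct $\varphi,\varphi'\in\cE$. Put $h_\varepsilon=\limsup_A|A|^{-1}\log N_\varepsilon(A)$, and define $h_\Sigma^\varepsilon$ by \eqref{sofic formula} with $\log N_\varepsilon$ in place of $\Wdim_\varepsilon$. The {\it conditional metric mean dimension} and its sofic version are
\begin{align*}
\mdim_\rM(X|Y,\rho_X)&=\liminf_{\varepsilon\to0}\frac{h_\varepsilon}{\log(1/\varepsilon)},\\
\mdim_{\Sigma,\rM}(X|Y,\rho_X)&=\liminf_{\varepsilon\to0}\frac{h_\Sigma^\varepsilon}{\log(1/\varepsilon)}.
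\end{align*}
The following recovers \cite[Theorem 6.9]{L24} for infinite groups.

\begin{proposition}
We have $\mdim_{\Sigma,\rM}(X|Y,\rho_X)=\mdim_\rM(X|Y,\rho_X)$.
\end{proposition}

\begin{proof}
Call an open set $U\subseteq X$ {\it $A$-small} if $\rho_{X,A}<\varepsilon$ on $U\times U$. Let $S_\varepsilon(A)$ be the least $k$ such that every fiber of $\pi$ is covered by at most $k$ such sets. Then $\log S_\varepsilon$ is admissible and $N_\varepsilon(A)\leq S_\varepsilon(A)\leq N_{\varepsilon/2}(A)$. So $m_\varepsilon=\lim_A|A|^{-1}\log S_\varepsilon(A)$ satisfies $h_\varepsilon\leq m_\varepsilon\leq h_{\varepsilon/2}$, and it suffices to prove
$$h_\Sigma^{3\varepsilon}\leq m_\varepsilon\leq h_\Sigma^{\varepsilon/2}.$$
The construction in Lemma \ref{lower}, made for $\log S_\varepsilon$, gives
$$N_{\varepsilon/2}(\Map(\rho_X,F,\delta,\sigma),\theta)\geq N_{\varepsilon/2}(A)\geq S_\varepsilon(A)\geq e^{(m_\varepsilon-\beta)d}$$
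for every $\theta$. This proves the second inequality.

For the first, fix $\beta>0$ and choose $B$ as in Lemma \ref{upper} for $\log S_\varepsilon$. Open sets covering $\pi^{-1}(y)$ also cover the preimage of a neighborhood of $y$. By the Lebesgue number lemma there is thus $\theta>0$ such that, for every $A\subseteq B$, the preimage of any subset of $Y$ of diameter at most $\theta$ is covered by at most $S_\varepsilon(A)$ sets that are $A$-small. Take $x_1,\dots,x_n$ as in \eqref{g}, and take $\delta$ so small that $\kappa=|B|\delta^2/\varepsilon^2$ satisfies $\kappa<1$ and $\kappa^{-\kappa}(1+n\kappa)\leq e^\beta$.

For good enough $\sigma$, let $\cE$ realize $N_{3\varepsilon}(\Map(\rho_X,B,\delta,\sigma),\theta)$. For each $u\in[d]$ cover $\{\varphi(u):\varphi\in\cE\}$ by at most $S_\varepsilon(A_u)$ sets that are $A_u$-small. For $\varphi\in\cE$ record a member of the $u$-th cover containing $\varphi(u)$ for each $u$, the set of $v$ with $\lambda_v(\varphi)>0$, and for each such $v$ an index $j$ with $\rho_X(\varphi(v),x_j)<\varepsilon/2$. By the two cases in Lemma \ref{upper}, elements with the same record are at distance less than $3\varepsilon$, and hence coincide. By \eqref{sparse} and \eqref{total}, the latter for $\log S_\varepsilon$,
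\begin{align*}
|\cE|&\leq\Big(\prod_{u\in[d]}S_\varepsilon(A_u)\Big)\sum_{k\leq\kappa d}\binom dk n^k\\
&\leq e^{(m_\varepsilon+2\beta)d}\,\kappa^{-\kappa d}(1+n\kappa)^d\leq e^{(m_\varepsilon+3\beta)d}.
\end{align*}
Letting $\beta\to0$ finishes the proof.
\end{proof}

\section{Question}

Liang asked whether neighborhoods of fibers can be replaced by true fibers in the definition of conditional sofic mean dimension.

\begin{question}[{\cite[Question 7.1]{L24}}]
Is $\mdim_\Sigma(X|Y)=\sup_{\varepsilon>0}\mdim_\Sigma^\varepsilon(\rho_X|Y)$ for every factor map between actions of a sofic group and every compatible metric $\rho_X$?
\end{question}

By Theorem \ref{main}, the answer is yes for infinite amenable groups. Our choice of $\theta$ independently of $\sigma$ relies on a partition into pieces of bounded size with small total boundary, and we make no claim about nonamenable groups.

\end{document}
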